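\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lhom}[1]{\textup{\textsc{LHom}}\ensuremath{(#1)}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of the list homomorphism dichotomy\\ for string graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a graph $H$, with loops allowed. The problem \lhom{H} asks for an edge-preserving map from a given graph to $H$ that sends each vertex into a prescribed list. Kisfaludi-Bak, Okrasa, and Rz\k{a}\.zewski proved that, under the ETH, it has a subexponential-time algorithm in string graphs exactly when $H$ is not \emph{predacious}. Their lower bound imports two gadgets, which rest on a long structural analysis of $H$, and a separate hardness theorem for split graphs.

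We give a proof that needs none of these. The key fact is that implications between incomparable pairs of colors can always be reversed. It leads to a single reduction whose only gadget is a path. It also yields a form of the dichotomy that does not refer to any factorization of $H$.
\end{abstract}

\section{Introduction}

A \emph{string graph} has curves in the plane as vertices, two of them being adjacent when they meet. For a fixed graph $H$, possibly with loops, an instance of \lhom{H} is a graph $G$ with lists $L(v)\subseteq V(H)$. A \emph{solution} is a map $f\colon V(G)\to V(H)$ that takes edges to edges and satisfies $f(v)\in L(v)$ for all $v$. Feder, Hell, and Huang~\cite{FHH} determined when this problem is polynomial-time solvable in general graphs. For string graphs, the boundary of subexponential time under the Exponential-Time Hypothesis (ETH) is given by the \emph{predacious} graphs of Okrasa and Rz\k{a}\.zewski~\cite{OR}, whose definition we recall in Section~\ref{sec:string}.

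\begin{theorem}[Kisfaludi-Bak, Okrasa, Rz\k{a}\.zewski~\cite{KOR}]\label{thm:main}
Fix a graph $H$.
\begin{enumerate}[(a)]
\item For non-predacious $H$, there is an algorithm for \lhom{H} that takes time $2^{\Oh(n^{2/3}\log n)}$ on $n$-vertex string graphs and needs no geometric representation.
\item For predacious $H$, the ETH excludes time $2^{o(n)}$ on $n$-vertex string graphs, even when a representation is part of the input.
\end{enumerate}
\end{theorem}

\paragraph{The original proof.}
Most of the work lies in part (b), which is proved in~\cite{KOR} by two different reductions. One is a lower bound for split graphs, quoted from~\cite{OR}. The other uses a cycle-shaped gadget that copies truth values and a gadget for ternary disjunction. These are also quoted from~\cite{OR}, and they depend on the extensive study of walks and obstructions in undecomposable bipartite graphs by Okrasa, Piecyk, and Rz\k{a}\.zewski~\cite{OPR}. We know of no other proof.

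\paragraph{Our contribution.}
We replace this machinery with three short lemmas and one reduction, all proved in full. Lemma~\ref{lem:steps} shows that implications between incomparable pairs of colors are reversible, so these pairs split into equivalence classes. Lemma~\ref{lem:majority} finds three colors that can serve as the list of a clause. Lemma~\ref{lem:classes} shows that a connected undecomposable graph has only one relevant class, so truth values can be carried between any two pairs along a path. No forbidden subgraphs are examined.

The argument isolates the cause of hardness, which we call a \emph{critical class} (Section~\ref{sec:lower}). With one more short argument, not needed for Theorem~\ref{thm:main}, we obtain the following.

\begin{theorem}\label{thm:critical}
Fix a graph $H$.
\begin{enumerate}[(a)]
\item If $H$ has no critical class, then \lhom{H} is solvable in time $2^{\Oh(n^{2/3}\log n)}$ on $n$-vertex string graphs, without a representation.
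\item If $H$ has a critical class, then the ETH excludes time $2^{o(n)}$, even on intersection graphs of $n$ given line segments.
\end{enumerate}
\end{theorem}

Several ingredients are borrowed. The branching algorithm and the grid layout of the reduction follow~\cite{KOR}. The digraph of pairs, the triples, the majority operation of Lemma~\ref{lem:majority}, and the distinction between one-way and two-way implications are adapted from the work of Hell and Rafiey on digraphs~\cite{HR}; our change is to admit only incomparable pairs. That pairs in an undecomposable graph can be linked was known from~\cite{OPR,OR}. Our proof of it is modeled on Gallai's treatment of implication classes in comparability graphs~\cite{Gallai}; see also~\cite[Chapter~5]{Golumbic}.

\section{Preliminaries}

\paragraph{Graph theory.}
We write $N(a)$ for the neighborhood of $a$; it contains $a$ exactly when $a$ has a loop. Vertices $a,b$ are \emph{incomparable} if neither of $N(a),N(b)$ contains the other, and a set is incomparable if every two of its vertices are. Throughout the paper, \emph{a pair always consists of two incomparable vertices}. We write $(a,b)$ or $\{a,b\}$, according to whether the order matters. A \emph{predator} consists of two pairs, possibly overlapping or equal, such that each vertex of the first is adjacent to each vertex of the second. In a \emph{strong split graph}, the vertices with loops form a clique and the others form an independent set.

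The bipartite graph $H^*$ has two copies $a',a''$ of each $a\in V(H)$, and $a'b''$ is an edge whenever $ab\in E(H)$. We call the two bipartition classes of a bipartite graph its \emph{sides}. A \emph{decomposition} of a bipartite graph~\cite{OPR} is a partition $(D,S,R)$ of its vertices such that
\begin{itemize}
\item $S\neq\emptyset$, and there are no edges between $D$ and $R$;
\item $D$ has at least two vertices on one of the sides;
\item each vertex of $S$ is adjacent to all vertices of $D\cup S$ on the opposite side.
\end{itemize}
A bipartite graph with no decomposition is \emph{undecomposable}.

\paragraph{List homomorphisms.}
Vertices of $H$ are called \emph{colors}. If a list contains distinct colors $a,b$ with $N(a)\subseteq N(b)$, then $b$ can stand in for $a$, and we may delete $a$. Hence lists can be made incomparable. We use two classical theorems. The first is all we need to know about the class of \emph{bi-arc graphs}.

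\begin{theorem}[Feder, Hell, Huang~\cite{FHH}]\label{thm:fhh}
\lhom{H} is in \textup{P} if $H$ is a bi-arc graph, and is \textup{NP}-complete otherwise.
\end{theorem}

A \emph{majority operation} on a set $V$ is a map $m\colon V^3\to V$ with $m(a,a,b)=m(a,b,a)=m(b,a,a)=a$ for all $a,b\in V$.

\begin{theorem}[Feder, Vardi~\cite{FV}]\label{thm:fv}
Fix a majority operation $m$ on a finite set. Constraint satisfaction instances whose relations are closed under coordinatewise application of $m$ are solvable in polynomial time.
\end{theorem}

\section{Dichotomy for string graphs}\label{sec:string}

Predacious graphs are defined through a finite family of connected graphs, the \emph{factors} of $H$, introduced in~\cite{OPR}. In~\cite{KOR,OR} this family is specified by a list of properties, of which we need two.
\begin{enumerate}[(F1)]
\item For every factor $F$, the graph $F^*$ is an induced subgraph of $H^*$. If $F$ is not bi-arc, then either $F^*$ is undecomposable, or $F$ is a strong split graph with a non-bi-arc induced subgraph that is also an induced subgraph of $H$.
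\item Let $G$ have $n$ vertices, and let $T$ be non-decreasing and convex. If, for each factor $F$, instances of \lhom{F} on $k$-vertex induced subgraphs of $G$ are solvable in time $T(k)$, then instances of \lhom{H} on $G$ are solvable in time $\Oh(T(n)+n^2)$.
\end{enumerate}
The graph $H$ is \emph{predacious} if one of its non-bi-arc factors contains a predator. Factors appear below only because Theorem~\ref{thm:main} is stated in these terms. The proof of Theorem~\ref{thm:critical} uses neither them nor Theorem~\ref{thm:fhh}.

\subsection{Algorithm}

The algorithm of~\cite{KOR} uses separators of size $\Oh(\sqrt m)$ in string graphs with $m$ edges. Lee's proof of that bound was later found to be flawed, and a correct one was given only recently~\cite{DRSW}. If all branching is done first, an older bound suffices.

\begin{theorem}[Matou\v{s}ek~\cite{Mat}]\label{thm:sep}
From a string graph with $k$ vertices and $m\geq2$ edges one can delete $\Oh(\sqrt m\log m)$ vertices so that each remaining component has at most $2k/3$ vertices.
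\end{theorem}

\begin{lemma}\label{lem:branch}
Let $G$ be an $n$-vertex string graph with incomparable lists, such that no two pairs, each contained in a list, form a predator. Then $(G,L)$ can be solved in time $2^{\Oh(n^{2/3}\log n)}$.
\end{lemma}

\begin{proof}
Put $h=|V(H)|$, and keep $n$ fixed during the recursion. Reject a branch if it has an empty list. While some list $L(v)$ is a singleton $\{a\}$, intersect the lists of the neighbors of $v$ with $N(a)$ and delete $v$. Afterwards every list contains a pair, so for each edge $uv$ some color in $L(v)$ has a non-neighbor in $L(u)$.

Suppose that $v$ has degree at least $n^{1/3}$. Then a single color $a\in L(v)$ has non-neighbors in the lists of at least $n^{1/3}/h$ neighbors of $v$. Branch on replacing $L(v)$ by $\{a\}$ or by $L(v)\setminus\{a\}$. The total size of the lists is at most $hn$. Both choices reduce it, the first by at least $n^{1/3}/h$. So each branch makes at most $hn$ choices, at most $h^2n^{2/3}$ of them of the first kind, and there are $2^{\Oh(n^{2/3}\log n)}$ leaves.

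At a leaf all degrees are below $n^{1/3}$. By Theorem~\ref{thm:sep}, each $k$-vertex induced subgraph then has a balanced separator of size $\Oh(\sqrt k\,n^{1/6}\log n)$. Separating recursively and summing a geometric series shows that the treewidth is $w=\Oh(n^{2/3}\log n)$. In time $2^{\Oh(w)}n^{\Oh(1)}$ we find a tree decomposition of width $\Oh(w)$ and solve the instance by the standard dynamic programming~\cite[Chapter~7]{book}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(a)]
Each factor is bi-arc or has no predator, so Theorem~\ref{thm:fhh} or Lemma~\ref{lem:branch} applies to it. Now use (F2). The time bound can be made convex by passing to its partial sums, which costs only a factor $\Oh(n)$.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

In this section $E$ denotes the edge set of the target graph under discussion. For pairs $(a,b)$ and $(c,d)$, write
\[
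(a,b)\to(c,d)\qquad\text{if}\qquad ac,\,bd\in E\ \text{ and }\ ad\notin E,
\]
and call this a \emph{step}. A step is an implication: on an edge with lists $\{a,b\}$ and $\{c,d\}$, choosing $a$ forces $c$. Note that for any four vertices,
\begin{equation}\label{eq:matching}
\text{if $ac,bd\in E$ and $ad,bc\notin E$, then $(a,b)$ and $(c,d)$ are pairs and $(a,b)\to(c,d)$.}
\end{equation}
Write $(a,b)\sim(c,d)$ if zero or more steps lead from $(a,b)$ to $(c,d)$.

\begin{lemma}\label{lem:steps}
The following hold in every graph.
\begin{enumerate}[(i)]
\item If $(a,b)$ and $(a,x)$ are pairs and $b,x$ have a common neighbor outside $N(a)$, then $(a,b)\sim(a,x)$.
\item The relation $\sim$ is an equivalence, and $(a,b)\sim(c,d)$ implies $(b,a)\sim(d,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d$ be that common neighbor and pick $c\in N(a)\setminus N(x)$. The vertices $a,x$ witness that $(c,d)$ is a pair, and $(a,b)\to(c,d)\to(a,x)$.

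(ii) Let $(a,b)\to(c,d)$ and pick $x\in N(d)\setminus N(c)$. Then $(c,d)\to(a,x)$ by~\eqref{eq:matching}, and $(a,x)\sim(a,b)$ by (i), with common neighbor $d$. Thus $\sim$ is symmetric. The last assertion follows because $(a,b)\to(c,d)$ is the same condition as $(d,c)\to(b,a)$.
\end{proof}

Put $\{a,b\}$ and $\{c,d\}$ in the same \emph{class} if $(a,b)\sim(c,d)$ or $(a,b)\sim(d,c)$. By the lemma, the classes partition the unordered pairs. We view a class $\cC$ as a graph whose edges are its pairs, and write $V(\cC)$ for their union. In a bipartite graph, a pair is \emph{one-sided} if its vertices lie on the same side. Steps preserve this property, so we may speak of \emph{one-sided classes}.

A \emph{fork} is a triple $(a;b,c)$ in which $(a,b)$ and $(a,c)$ are pairs; we allow $b=c$. Write $(a;b,c)\to(p;q,r)$ if $(a,b)\to(p,q)$ and $(a,c)\to(p,r)$. A fork \emph{closes} if zero or more such steps lead from it to a fork of the form $(p;q,q)$. A set $\{x_1,x_2,x_3\}$ is a \emph{hard triple} if $(x_i;x_j,x_k)$ is a fork that closes whenever $\{i,j,k\}=\{1,2,3\}$. In that case $(x_i,x_j)\sim(x_i,x_k)$ and $(x_j,x_i)\sim(x_k,x_i)$ by Lemma~\ref{lem:steps}\,(ii). Hence
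\[
(x_1,x_2)\sim(x_1,x_3)\sim(x_2,x_3)\sim(x_2,x_1).
\]
So the pairs of a hard triple lie in one class, which we also call \emph{hard}, and
\begin{equation}\label{eq:all}
\text{all pairs of a hard class, taken in either order, are equivalent under $\sim$.}
\end{equation}
A class is \emph{critical} if it is hard and contains both pairs of some predator.

The next two lemmas will give us a critical class in every predacious graph.

\begin{lemma}\label{lem:majority}
Instances of \lhom{H} in which each list is incomparable and contains no hard triple can be solved in polynomial time.
\end{lemma}

\begin{lemma}\label{lem:classes}
Let $\cC$ be a one-sided class of a bipartite graph. Let $D=V(\cC)$, and let $S$ consist of the vertices outside $D$ with a neighbor in $D$.
\begin{enumerate}[(i)]
\item Each vertex of $S$ is adjacent to all vertices of $D\cup S$ on the opposite side.
\item No other one-sided class $\cC'$ has $V(\cC')=D$.
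\end{enumerate}
\end{lemma}

We first check that these lemmas and Theorem~\ref{thm:critical}\,(b) are enough.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(b)]
The ETH implies $\mathrm{P}\neq\mathrm{NP}$. So, by Theorem~\ref{thm:fhh} and Lemma~\ref{lem:majority}, every non-bi-arc graph has a hard triple. Note also that pairs and steps of an induced subgraph remain pairs and steps in the whole graph. Let $F$ be a non-bi-arc factor with a predator. In both cases of (F1) we find a critical class of $H$, so that Theorem~\ref{thm:critical}\,(b) applies.

Suppose that $F^*$ is undecomposable. Lifting consecutive forks to alternate sides turns a hard triple of $F$ into a hard triple on one side of $F^*$. Its vertices lie in one component $K$, since its forks close. As $F$ is connected, $K$ contains a copy of every vertex of $F$, and hence a copy of the predator, made of two one-sided pairs. Now let $\cC$ be any one-sided class with a pair in $K$. The set $S$ in Lemma~\ref{lem:classes} is empty, as otherwise part (i) gives a decomposition. Thus $V(\cC)=V(K)$. By part (ii) there is only one such class, so it is critical. Finally, $K$ is a connected induced subgraph of $H^*$, so erasing primes maps its one-sided pairs, and the steps between them, to pairs and steps of $H$. Therefore $H$ has a critical class.

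In the other case, $H$ has an induced strong split subgraph with a hard class. In this subgraph, let $P$ be the clique of vertices with loops. For $a\notin P$ and $p\in P$ we have $N(a)\subseteq P\subseteq N(p)$. So each pair lies inside $P$ or outside $P$, and from a pair outside $P$ a step as in~\eqref{eq:matching} leads into $P$. Thus the hard class contains a pair inside $P$, and this pair forms a predator with itself.
\end{proof}

It remains to prove the two lemmas and to give the reduction.

\begin{proof}[Proof of Lemma~\ref{lem:majority}]
Let $\mathbf a=(a_1,a_2,a_3)$ be such that $\{a_1,a_2,a_3\}$ is incomparable and is not a hard triple. Call a position $i$ \emph{free} unless $(a_i;a_j,a_k)$ is a fork that closes, where $j,k$ are the other positions. A free position exists; let $m(\mathbf a)$ be the entry in the first one. If a color is repeated, then the free positions are exactly those holding it. Hence $m$ extends to a majority operation on $V(H)$, and all lists are closed under $m$.

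By Theorem~\ref{thm:fv} it suffices to show that $m(\mathbf a)m(\mathbf b)\in E$ whenever $\mathbf a\in L(u)^3$, $\mathbf b\in L(v)^3$, and $a_1b_1,a_2b_2,a_3b_3\in E$. Let $i$ and $j$ be the first free positions of $\mathbf a$ and $\mathbf b$, and suppose that $a_ib_j\notin E$. Then $i\neq j$; let $k$ be the third position. In the steps below, the non-edges ensure that the relevant colors are distinct, and distinct colors in one list form a pair.

If $a_kb_j\in E$, then $(a_i;a_j,a_k)\to(b_i;b_j,b_j)$, although $i$ is free in $\mathbf a$. So $a_kb_j\notin E$, and symmetrically $a_ib_k\notin E$. It follows that $(a_i;a_j,a_k)\to(b_i;b_j,b_k)$. The first fork does not close, so neither does the second. Thus $i$ is free in $\mathbf b$, and $j\leq i$. Symmetrically $i\leq j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
(i) For $\pi\in\cC$, let $\Delta(\pi)$ be the set of vertices with exactly one neighbor in $\pi$. By~\eqref{eq:matching}, it spans a complete bipartite subgraph of $\cC$ with nonempty parts. In particular it is contained in $D$ and connected in $\cC$. Every pair joined to $\pi$ by a step, in either direction, meets $\Delta(\pi)$. So pairs two steps apart lie in one component of $\cC$. Since steps alternate between the sides, each side of $D$ is connected in $\cC$. A vertex of $S$ lies in no $\Delta(\pi)$, so it is adjacent to the whole opposite side of $D$.

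Suppose that $x,y\in S$ are non-adjacent and on opposite sides. Take $\{a,b\}\in\cC$ on the side of $x$, and $d\in N(b)\setminus N(a)\subseteq D$. We have just shown that $ay,xd\in E$, so $(a,x)$ is a pair. Lemma~\ref{lem:steps}\,(i), with common neighbor $d$, gives $\{a,x\}\in\cC$. This contradicts $x\notin D$.

(ii) Otherwise there are $\{a,b\}\in\cC$ and $\{a,x\}\in\cC'$. If one of $N(b),N(x)$ contained the other, then $b,x$ would have a common neighbor outside $N(a)$, and Lemma~\ref{lem:steps}\,(i) would give $\cC=\cC'$. So $\{b,x\}$ is a pair. It is missing from at least one of the two classes, and by symmetry we may assume $\{b,x\}\notin\cC$. Pick $y\in N(x)\setminus N(a)$. By Lemma~\ref{lem:steps}\,(i) again, $y\notin N(b)$.

Call $\{u,v\}\in\cC$ \emph{far} if no edge joins $\{u,v\}$ to $\{x,y\}$, and $\{z,u\},\{z,v\}$ are pairs outside $\cC$, where $z$ is the one of $x,y$ on the side of $u,v$. Thus $\{a,b\}$ is far. We claim that if $\{u,v\}$ is far and $(u,v)\to(c,d)$, then $\{c,d\}$ is far. The definition is symmetric in $x,y$, so let $z=x$.
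\begin{itemize}
\item We have $xd\notin E$, since otherwise $(u,v)\sim(u,x)$ by Lemma~\ref{lem:steps}\,(i), with common neighbor $d$. So $(x,v)\to(y,d)$ by~\eqref{eq:matching}, and $\{y,d\}$ is a pair outside $\cC$.
\item We have $xc\notin E$, since otherwise $(d,c)\sim(d,y)$ by Lemma~\ref{lem:steps}\,(i), with common neighbor $x$. So $(x,u)\to(y,c)$ by~\eqref{eq:matching}, and $\{y,c\}$ is a pair outside $\cC$.
\end{itemize}
This proves the claim, so all pairs of $\cC$ are far. But a far pair cannot contain $x$, whereas $x\in V(\cC')=V(\cC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}\,(b)]
Let $\cC$ be a critical class, with hard triple $\{x_1,x_2,x_3\}$ and predator $\{a_0,a_1\},\{b_0,b_1\}$. Call a step $(a,b)\to(c,d)$ \emph{slack} if $bc\in E$. If $\cC$ has a slack step, we reduce from \textsc{3-Sat}. Otherwise we reduce from \textsc{1-in-3-Sat}, where exactly one literal of each clause must be true. The construction is the same in both cases.

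Let the formula have $\nu$ variables and $\mu$ clauses of three literals each. For \textsc{3-Sat}, the ETH excludes time $2^{o(\nu+\mu)}$~\cite{IPZ}. The same follows for \textsc{1-in-3-Sat} by the standard replacement of a clause $l_1\vee l_2\vee l_3$ with $(\neg l_1,y_1,y_2)$, $(l_2,y_2,y_3)$, $(\neg l_3,y_3,y_4)$, where $y_1,\dots,y_4$ are new variables.

\smallskip\noindent\emph{The paths.}
For $i\in\{1,2,3\}$ and $s\in\{0,1\}$, let $\{j,k\}=\{1,2,3\}\setminus\{i\}$ and fix a sequence
\[
(x_i;x_j,x_k)=(p_0;q_0,r_0)\to\dots\to(p_\ell;q_\ell,r_\ell)=(a_s;a_{1-s},a_{1-s})
\]
as follows. First close the fork. From then on keep $q_t=r_t$, traverse a slack step if $\cC$ has one, and visit $(b_0;b_1,b_1)$ at some time $\tau$ with $0<\tau<\ell-1$. This is possible by~\eqref{eq:all}. Let $P_{i,s}$ be the path $w_0\dots w_\ell$ with lists $L(w_t)=\{p_t,q_t,r_t\}$, and call $w_\tau$ its \emph{marked} vertex. Each of the sequences $(p_t)$, $(q_t)$, $(r_t)$ is a solution on this path. Moreover:
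\begin{enumerate}[(P1)]
\item If $w_0$ has color $x_i$, then $w_\ell$ can and must have color $a_s$.
\item If $w_0$ has color $x_j$ or $x_k$, then $w_\ell$ can have color $a_{1-s}$. It can have color $a_s$ if and only if $\cC$ has a slack step.
\end{enumerate}
Indeed, (P1) holds because $p_t$ is adjacent to neither $q_{t+1}$ nor $r_{t+1}$. For (P2), the slack step lets us switch from $q_t=r_t$ to $p_{t+1}$. If $\cC$ has no slack step, then $p_{t+1}$ is never adjacent to $q_t$ or $r_t$, so no switch is possible.

\smallskip\noindent\emph{The instance.}
Take a vertex with list $\{a_0,a_1\}$ for each variable, where $a_s$ stands for the truth value $s$. Take a vertex with list $\{x_1,x_2,x_3\}$ for each clause. If the $i$-th literal of a clause is true when its variable has value $s$, add a copy of $P_{i,s}$ whose $w_0$ is the clause vertex and whose $w_\ell$ is the variable vertex. Finally, join all marked vertices to all variable vertices. These last edges impose no constraint, since $\{a_0,a_1\},\{b_0,b_1\}$ is a predator.

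Fix the colors of the variable vertices, and give a clause vertex the color $x_i$. By (P1) and (P2), in the slack case this extends to its three paths exactly when the $i$-th literal is true. In the other case it extends exactly when the $i$-th literal is the only true one. So the instance is equivalent to the formula. It has $\Oh(\nu+\mu)$ vertices, as the six paths depend only on $H$.

\smallskip\noindent\emph{The segments.}
Represent variable number $v$ by $[0,3\mu+1]\times\{v\}$, and clause number $c$ by $[3c-2,3c]\times\{\nu+2\}$. Consider the path for the $i$-th literal of clause $c$. Let $v$ be its variable and put $z=3(c-1)+i$. Cut the vertical segment $\{z\}\times[0,\nu+2]$, at heights above $\nu+1$, into closed pieces representing $w_1,\dots,w_\tau$ from top to bottom. Cut the segment from $(z,v+\frac12)$ to $(z+\frac12,v)$ into closed pieces representing $w_{\tau+1},\dots,w_{\ell-1}$. The segment of each marked vertex crosses all variable segments, and the remaining intersections are precisely the edges of the paths.
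\end{proof}

\section{An algorithm without factors}

Theorem~\ref{thm:main} is now proved. We end by showing that Lemma~\ref{lem:classes} can also take the place of (F2). The recoloring argument is adapted from the bipartite decomposition lemma of~\cite{OPR}.

\begin{proof}[Proof of Theorem~\ref{thm:critical}\,(a)]
Make the lists incomparable. If no list contains a pair, the instance is trivial. Otherwise we show how to delete one color from one list within the stated time, without changing the answer. This is repeated $\Oh(n)$ times.

Give $G^*$ lists in $H^*$: the list of $v'$ is $\{a':a\in L(v)\}$, and likewise for $v''$. A solution $f$ on $G$ lifts to a solution $f^*$ on $G^*$. Among the one-sided classes of $H^*$ that have a pair inside some list, choose $\cC$ with $D=V(\cC)$ smallest. Define $S$ as in Lemma~\ref{lem:classes}. By part (i) of that lemma, $N(d)\subseteq N(s)$ for $d\in D$ and $s\in S$ on the same side. So no one-sided pair, and no list, meets both $D$ and $S$.

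Let $(a,b)\to(c,d)$ be a step from a one-sided pair inside $D$. Then $c,d\in D\cup S$, and $d\notin S$ because $ad$ is a non-edge. Hence $c,d\in D$. So every one-sided class with a pair inside $D$ has all its vertices in $D$. By minimality and Lemma~\ref{lem:classes}\,(ii), each pair contained both in $D$ and in a list belongs to $\cC$.

Without loss of generality, there are $u\in V(G)$ and $a,b\in L(u)$ with $\{a',b'\}\in\cC$. Take the subgraph of $G^*$ induced by the vertices whose lists meet $D$, and let $K$ be the component containing $u'$. Lists in $K$ avoid $S$, so every solution $f$ with $f(u)\in\{a,b\}$ satisfies $f^*(K)\subseteq D$. Let $U$ consist of the vertices of $G$ with a copy in $K$. For $v\in U$, let $L_U(v)$ consist of the colors $c\in L(v)$ such that $c'\in D$ if $v'\in K$, and $c''\in D$ if $v''\in K$.

All pairs in these lists come from $\cC$, so they belong to one class of $H$. That class is not critical, so Lemma~\ref{lem:branch} or Lemma~\ref{lem:majority} decides $(G[U],L_U)$. By fixing colors one at a time, we also find a solution if one exists.

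If there is none, no solution of $(G,L)$ maps $u$ to $a$, and we delete $a$ from $L(u)$. Otherwise let $g$ be a solution, say with $g(u)\neq a$. Again we may delete $a$, because any solution $f$ with $f(u)=a$ can be replaced by $g$ on $U$. To see this, consider an edge $vw$ with $v\in U$ and $w\notin U$, say with $v'\in K$. The list of $w''$ misses $D$, and $f(w)''$ is adjacent to $f(v)'\in D$. Thus $f(w)''\in S$, and so it is adjacent to $g(v)'\in D$.
\end{proof}

\section{Conclusion and open problems}

\paragraph{Recognizing predacious graphs.}
Under the ETH, Theorems~\ref{thm:main} and~\ref{thm:critical} show that $H$ is predacious if and only if it has a critical class. The latter is a reachability condition on pairs and triples of vertices. We have not proved this equivalence unconditionally, and a direct combinatorial proof would be of interest.

\paragraph{The running time.}
The authors of~\cite{KOR} ask whether the exponent $n^{2/3}$ can be lowered to $\sqrt n$, up to logarithmic factors. We leave this open. By the proof of Theorem~\ref{thm:critical}\,(a), it would suffice to improve Lemma~\ref{lem:branch}.

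\end{document}
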